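\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem*{hypothesis}{Hypothesis (A)}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\EQ}{\mathbb E^{\mathbb Q}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
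\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wk}{{\textstyle\bigwedge^k}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\smallskip}

\begin{document}

\title{Concentration and fluctuations of the conditioned Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite-time Lyapunov exponents of a memoryless random dynamical
system with absorption, conditioned on survival. They are known to converge in
probability from almost every initial point. We prove that they converge from
every initial point, under weaker assumptions on the absorbed process. Given
exponential convergence to quasi-stationarity and an exponential moment, we show
that deviations from the limit are exponentially unlikely, and that the
fluctuations at every gap of the spectrum are Gaussian. No irreducibility of the
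linearised dynamics is required. For stochastic differential equations with
multiplicative noise, this yields the convergence in conditional mean conjectured
by Engel, Lamb and Rasmussen, at every point and for all moments.
\end{abstract}

\maketitle

\section{Introduction}

Lyapunov exponents measure how fast nearby trajectories of a random dynamical
system (RDS) separate. When the noise carries trajectories across the whole state
space, these exponents are global averages. To obtain information about one
region, one can kill the trajectories that leave it and observe the survivors.
Engel, Lamb and Rasmussen \cite{ELR} defined a top \emph{conditioned Lyapunov
exponent} in this way for stochastic differential equations (SDEs) with additive
noise, and Breden and Engel \cite{BE} used it to detect shear-induced chaos.
According to \cite[Conjecture~3.5]{ELR}, the conditional means of all the
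finite-time exponents should converge.

Castro, Chemnitz, Chu, Engel, Lamb and Rasmussen \cite{CCC} constructed the full
conditioned spectrum. Consider a memoryless RDS $(\theta,\varphi)$ on
$M\sqcup\{\partial\}$, absorbed at $\partial$ at time $\tau$, with an invertible
linear cocycle $\Phi_t$, for instance $\Phi_t=\mathrm D\varphi_t$. Their
Hypothesis~(H) asks for a unique quasi-stationary distribution $\mu$, constants
$\alpha,\beta>0$ and a bounded positive function $\eta$ such that
\begin{equation}\label{eq:H}
\|\Pb_x(\varphi_t\in\cdot\mid\tau>t)-\mu\|_{TV}\le C(x)e^{-\alpha t},
\qquad
\sup_{x\in M}|e^{\beta t}\Pb_x(\tau>t)-\eta(x)|\to0 .
\end{equation}
They show that the process conditioned to survive forever, started from
$\nu=\eta\mu$, defines an ergodic measure $\Qb_\nu$ for the skew product. The
multiplicative ergodic theorem then gives exponents
$\Lambda_1\ge\dots\ge\Lambda_d$. Write $\delta_1\ge\dots\ge\delta_d$ for singular
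values and put
\[
\cE_t:=\max_{1\le i\le d}\Big|\frac1t\log\delta_i(\Phi_t)-\Lambda_i\Big| .
\]
By \cite[Theorem~C]{CCC}, $\cE_t\to0$ in $\Pb_x(\cdot\mid\tau>t)$-probability for
$\nu$-almost every $x$. Convergence in mean is obtained there under an additional
conditional $L^q$ bound, $q>1$, which is uniform over all times. Among SDEs, that
bound is verified for additive noise. No rate of convergence is given.

In this paper we strengthen that theorem, and we replace (H) by a purely pointwise
assumption. Let $\cP^t(x,\cdot)$ be the sub-Markov transition kernel on $M$.

\begin{hypothesis}
There are $\beta\ge0$, a probability measure $\mu$ on $M$ and a measurable function
$\eta:M\to(0,\infty)$ for which
$r_t(x):=\|e^{\beta t}\cP^t(x,\cdot)-\eta(x)\mu\|_{TV}$ satisfies one of the
following.
\begin{enumerate}
\item[(A1)] $r_t(x)\to0$ as $t\to\infty$, for every $x\in M$.
\item[(A2)] For some $\alpha>0$ and finite constants $C(x)$, we have
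$r_t(x)\le C(x)e^{-\alpha t}$ for all $x$ and $t$.
\end{enumerate}
\end{hypothesis}

Clearly (A2) implies (A1). Hypothesis (H) implies both (A2) and
\begin{equation}\label{eq:K}
K:=\sup_{t,x}e^{\beta t}\Pb_x(\tau>t)<\infty ,
\end{equation}
whereas (A2) allows unbounded $\eta$. The measures $\nu$ and $\Qb_\nu$ exist under
(A1); see Proposition~\ref{prop:Q} and Example~\ref{ex:OU}. We measure the size of
the cocycle over one unit of time by
\[
g:=\sup\{\ell(\Phi_s):s\le1,\ s<\tau\},\qquad
\ell(A):=\log\max\{\|A\|,\|A^{-1}\|\}.
\]
The integrability assumption in \cite[Theorem~B]{CCC} is $\EQ_\nu[g]<\infty$,
where $\EQ_\nu$ denotes expectation under $\Qb_\nu$.

\begin{mtheorem}[Convergence of finite-time exponents]\label{thm:A}
Assume \emph{(A1)} and $\EQ_\nu[g]<\infty$.
\begin{enumerate}
\item For every $x\in M$ and $\eps>0$, we have
$\Pb_x(\cE_t>\eps\mid\tau>t)\to0$.
\item Suppose that \eqref{eq:K} holds and $\E_\mu[g]<\infty$. Then
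\[
\E_\mu[\cE_t\mid\tau>t]\to0,\qquad
\E_x[\cE_t\mid\tau>t]\to0\quad\text{for $\nu$-almost every }x .
\]
The second limit holds for every $x$ if $\sup_y\E_y[g]<\infty$. In discrete time,
$\E_\mu[g]<\infty$ is necessary for the first limit.
\item There is a set $M_0$ with $\nu(M_0)=1$ such that, for every $x\in M_0$ and
every $v\ne0$, the quantity $t^{-1}\log\|\Phi_tv\|$ converges in
$\Pb_x(\cdot\mid\tau>t)$-probability to a non-random number
$\lambda(x,v)\in\{\Lambda_1,\dots,\Lambda_d\}$.
\end{enumerate}
\end{mtheorem}

Part (2) uses a first moment over one time step in place of the all-time $L^q$
bound. Part (3) addresses the question, raised in a remark in
\cite[Section~2.4]{CCC}, of whether a fixed vector has a non-random exponent. Our
main result is the following quantitative statement.

\begin{mtheorem}[Exponential concentration]\label{thm:B}
Assume \emph{(A2)} and that, for some $a>0$,
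\begin{equation}\label{eq:mom}
B:=\sup_{x\in M}\E_x[e^{ag}]<\infty .
\end{equation}
Then $\EQ_\nu[g]<\infty$, and for every $\eps>0$ there is $c>0$ such that, for all
$t\ge1$,
\begin{align*}
\Pb_x(\cE_t>\eps\mid\tau>t)&\le C_xe^{-ct}&&\text{for every }x\in M,\\
\Pb_x\big(|t^{-1}\log\|\Phi_tv\|-\lambda(x,v)|>\eps\mid\tau>t\big)
&\le C_{x,v}e^{-ct}&&\text{for every }x\in M_0,\ v\neq0,
\end{align*}
with finite constants $C_x,C_{x,v}$ depending also on $\eps$. Moreover,
$\E_x[\cE_t^q\mid\tau>t]\to0$ for every $x\in M$ and $1\le q<\infty$.
\end{mtheorem}

The exponents may have any multiplicities here. The cocycle need only be measurable
in $x$, and nothing is assumed about the induced process on projective space. At
gaps of the spectrum we can also identify the fluctuations.

\begin{mtheorem}[Gaussian fluctuations]\label{thm:C}
Under the assumptions of Theorem~\ref{thm:B}, let
$\mathcal K=\{k<d:\Lambda_k>\Lambda_{k+1}\}\cup\{d\}$. There is a covariance matrix
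$\Sigma$, possibly degenerate, such that for every $x\in M$ the law of
\[
\Big(\frac1{\sqrt t}\sum_{i=1}^k
\big(\log\delta_i(\Phi_t)-t\Lambda_i\big)\Big)_{k\in\mathcal K}
\]
under $\Pb_x(\cdot\mid\tau>t)$ converges weakly to $\mathcal N(0,\Sigma)$.
\end{mtheorem}

In particular, each exponent of multiplicity one has Gaussian fluctuations. The
restriction to gaps cannot be removed (Example~\ref{ex:sharp}). All three theorems
apply to the hypoelliptic SDEs of \cite{CCC}, with additive or multiplicative
noise (Corollary~\ref{cor:SDE}).

Conditional limit theorems for \emph{additive} observables are known. O\c{c}afrain
\cite{Oca} proves a central limit theorem for absorbed Markov processes, and Atnip
et al.\ \cite{AFGNV} obtain central limit and large deviation theorems for open
dynamical systems with a spectral gap. Logarithms of singular values are not
additive. Passing to the projective process, as in \cite{ELR}, requires
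assumptions on that process which can fail even for uncoupled SDEs
\cite[Section~2.5]{CCC}.

Without absorption, limit theorems for matrix products go back to Le Page
\cite{LP}. The Markovian versions of Bougerol \cite{Bou} and of Duarte and Klein
\cite{DK} assume uniform mixing and irreducibility. For independent matrices with a
simple top exponent, irreducibility has been removed by Aoun and Guivarc'h
\cite{AG} and by Barrientos and Malicet \cite{BM}. The latter prove a central limit
theorem, Berry--Esseen bounds and large deviation estimates. We claim nothing new
for independent matrices. We do not obtain Berry--Esseen bounds or a rate function
in the present setting.

Our proofs build on the measure $\Qb_\nu$ of \cite{CCC} and on three further known
ideas. Lemma~\ref{lem:compare} is a non-uniform version of an estimate of
Champagnat and Villemonais \cite{CV17}. Proposition~\ref{prop:filtration} is a
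version of the non-random filtration of Furstenberg and Kifer \cite{FK83}, Hennion
\cite{Hen} and Kifer \cite{Kif}. Deducing large deviations from uniform estimates
on long blocks is a familiar strategy; see \cite{BQ,GK}. The additional difficulty
here is that no estimate is uniform in $x$, and that we condition on an event of
probability of order $e^{-\beta t}$. We overcome it by counting bad blocks under
the $Q$-process and bounding their total contribution under the killed process.

Section~\ref{sec:setting} gives the precise setting, the application to SDEs and
examples. Section~\ref{sec:Q} compares the conditioned measures with the
$Q$-process. Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in
Sections~\ref{sec:A}, \ref{sec:B} and \ref{sec:C}, respectively.
Section~\ref{sec:SDE} treats stochastic flows.

\section{General setting and main results}\label{sec:setting}

Time is $\T=\N_0$ or $\R_+$. As in \cite[Section~2]{CCC}, the noise space
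$(\Omega,(\mathcal F_t),\mathcal F,\Pb,(\theta_t))$ is a canonical space of
sequences in a Polish space, or of continuous or c\`adl\`ag paths in $\R^m$. It is
memoryless: $\mathcal F_s$ and $\theta_s^{-1}\mathcal F$ are independent. Let $M$
be a Polish space and let $\varphi$ be an adapted perfect cocycle on
$M\sqcup\{\partial\}$, absorbed at $\partial$, with
$\{\tau>t\}=\{\varphi_t\in M\}$. We write
$\Theta_t(\omega,x)=(\theta_t\omega,\varphi_t(\omega,x))$ for the skew product and
$\Pb_x$ for the law of $(\omega,x)$. We let $\cG_t$ and $\cG$ be the products of
$\mathcal F_t$ and $\mathcal F$ with the Borel $\sigma$-algebra of the state space.
Functions on $M$ are extended by zero at $\partial$.

A \emph{linear cocycle} is a family of $\cG_t$-measurable maps
$\Phi_t:\{\tau>t\}\to GL_d(\R)$ with
\[
\Phi_0=\mathrm{Id},\qquad \Phi_{s+t}=(\Phi_t\circ\Theta_s)\Phi_s ,
\]
such that $t\mapsto\Phi_t$ is c\`adl\`ag in $GL_d(\R)$ on $[0,\tau)$. On a
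Riemannian manifold, an invertible derivative cocycle takes this form in a
measurable orthonormal frame. Put $\Phi_{s,t}=\Phi_{t-s}\circ\Theta_s$ and
$g_n=g\circ\Theta_n$, with $g_n=0$ if $\tau\le n$. We shall use the elementary
inequalities
\begin{equation}\label{eq:elem}
|\log\delta_i(A_1AA_2)-\log\delta_i(A)|\le\ell(A_1)+\ell(A_2),\qquad
\ell(\Phi_{m,t})\le\sum_{m\le n<t}g_n ,
\end{equation}
where $m,n$ are integers and $m\le t<\tau$.

\subsection{Absorbed Markov processes}

Write $\cR^t=e^{\beta t}\cP^t$. Our convention for the total variation norm is
$\|\xi\|_{TV}=\sup_{|f|\le1}|\xi(f)|$. The following extends
\cite[Theorem~A]{CCC} to Hypothesis (A1).

\begin{proposition}\label{prop:Q}
Assume \emph{(A1)}. Then $\mu\cR^t=\mu$, $\cR^t\eta=\eta$ and $\mu(\eta)=1$. There
are probability measures $\Qb_x$ on $\cG$ with
\begin{equation}\label{eq:Qdef}
\Qb_x(A)=\frac{e^{\beta t}}{\eta(x)}\E_x[\one_A\,\eta(\varphi_t)]
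\quad(A\in\cG_t),\qquad
\EQ_x[F\circ\Theta_t\mid\cG_t]=\EQ_{\varphi_t}[F]
\end{equation}
for bounded measurable $F$. The kernels
$\cQ^tf=\eta^{-1}\cR^t(\eta f)$ preserve $\nu=\eta\mu$, and
\[
\bar r_t(x):=\|\cQ^t(x,\cdot)-\nu\|_{TV}\to0\qquad\text{for every }x\in M.
\]
The measure $\Qb_\nu=\int\Qb_x\,\nu(\dd x)$ is invariant and mixing for $\Theta$.
Finally, \emph{(H)} implies \emph{(A2)} and \eqref{eq:K}.
\end{proposition}

\begin{notation}
An \emph{initial law} $\rho$ is either a point mass, denoted simply by $x$, or
$\mu$. We put $\hat\rho=\eta\rho/\rho(\eta)$, which is $x$ or $\nu$ respectively,
and $r_t(\mu)=\bar r_t(\mu)=0$. We abbreviate
$\Pb^t_\rho=\Pb_\rho(\cdot\mid\tau>t)$, with expectation $\E^t_\rho$. Constants
$c,C>0$ may change from line to line. They depend on $\rho$ or $v$ only when a
subscript says so.
\end{notation}

Since $\cR^t\eta=\eta>0$, the survival probability never vanishes. Together with
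(A1), this gives
\begin{equation}\label{eq:surv}
\Pb_\rho(\tau>t)\ge C_\rho^{-1}e^{-\beta t}\qquad\text{for all }t .
\end{equation}

\begin{example}\label{ex:OU}
Let $\dd X_t=-X_t\,\dd t+\dd W_t$ on $(0,\infty)$, killed at $0$. With
$v_t=(1-e^{-2t})/2$, the reflection principle gives the transition density
\[
\frac{2}{\sqrt{2\pi v_t}}\exp\Big(-\frac{y^2+x^2e^{-2t}}{2v_t}\Big)
\sinh\frac{xye^{-t}}{v_t}.
\]
Thus (A2) holds with $\beta=1$, $\alpha=2$, $\mu(\dd y)=2ye^{-y^2}\dd y$ and
$\eta(x)=2x/\sqrt\pi$. As $\eta$ is unbounded, (H) fails. Theorems~\ref{thm:B} and
\ref{thm:C} apply to $\dot\Phi_t=A(X_t)\Phi_t$ for every bounded measurable matrix
function $A$. General Lyapunov criteria for estimates of the form (A2) are given
in \cite{CV23}.
\end{example}

\subsection{Conditioned Lyapunov exponents}

Assume (A1) and $\EQ_\nu[g]<\infty$. The multiplicative ergodic theorem
\cite[Theorem~3.4.1]{Arn}, applied to $(\Theta_1,\Qb_\nu)$, gives a
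forward-invariant set $\Delta\subset\{\tau=\infty\}$ of full measure on which
$n^{-1}\log\delta_i(\Phi_n)\to\Lambda_i\in\R$. Let $\lambda_1>\dots>\lambda_p$ be
the distinct exponents, with multiplicities $d_j$. On $\Delta$ there is a
measurable flag
\[
\R^d=U_1\supsetneq\dots\supsetneq U_{p+1}=\{0\},\qquad
\dim U_j/U_{j+1}=d_j,\qquad \Phi_nU_j=U_j\circ\Theta_n ,
\]
such that $n^{-1}\log\|\Phi_nv\|\to\lambda_j$ for $v\in U_j\setminus U_{j+1}$.

\begin{proposition}[Non-random filtration]\label{prop:filtration}
There are a measurable set $M_0$ with $\nu(M_0)=1$ and measurable families of
subspaces $\R^d=L_1(x)\supsetneq L_2(x)\supset\dots\supset L_{p+1}(x)=\{0\}$, of
dimensions independent of $x\in M_0$, with the following properties. For every
$x\in M_0$:
\begin{enumerate}
\item $\Qb_x$-almost surely, $\Delta$ holds, $L_j(x)\subset U_j$, and for all
$n\in\N$ we have $\varphi_n\in M_0$ and $\Phi_nL_j(x)=L_j(\varphi_n)$;
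\item $\Qb_x(v\in U_j)=0$ for every $v\notin L_j(x)$.
\end{enumerate}
\end{proposition}

In Theorems~\ref{thm:A} and \ref{thm:B}, we take $\lambda(x,v)=\lambda_j$ for
$v\in L_j(x)\setminus L_{j+1}(x)$.

\begin{example}\label{ex:sharp}
Both examples below satisfy (A2) and \eqref{eq:mom}. One may add independent
killing at a constant rate.

(i) Let $M$ be a point and let the one-step matrices be
$\mathrm{diag}(e^{\xi_n},e^{\xi_n'})$, with all $\xi_n,\xi_n'$ independent standard
Gaussians. Then $\Lambda_1=\Lambda_2=0$, and $n^{-1/2}\log\delta_1(\Phi_n)$ is the
maximum of two independent standard Gaussians. So Theorem~\ref{thm:C} can fail
without a gap. This phenomenon goes back to \cite{FK60}.

(ii) Let $M=\{0,1\}$, with both points mapped to $1$. At $1$ apply
$\mathrm{diag}(2,1/2)$. At $0$ apply the identity or the coordinate swap, each with
probability $1/2$. From $x=0$, the vector $(1,0)$ has the random exponent
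$\pm\log2$. So $M_0$ cannot in general be replaced by $M$.
\end{example}

\subsection{Application to stochastic differential equations}

Let $M\subset\R^d$ be open and consider, up to the exit time from $M$,
\begin{equation}\label{eq:SDE}
\dd X_t=V_0(X_t)\,\dd t+\sum_{i=1}^mV_i(X_t)\circ\dd W^i_t .
\end{equation}
Let $\widetilde V_0=V_0+\frac12\sum_i(\mathrm DV_i)V_i$ be the It\^o drift. As in
\cite{CCC}, $\varphi$ denotes the $\mathcal C^1$ RDS generated by \eqref{eq:SDE},
and $\Phi_t=\mathrm D\varphi_t$.

\begin{corollary}\label{cor:SDE}
Suppose that $\mathrm D\widetilde V_0,\mathrm DV_1,\dots,\mathrm DV_m$ are bounded
on $M$ and that \emph{(A2)} holds. Then Theorems~\ref{thm:B} and \ref{thm:C} apply.
In particular, for every $x\in M$ and $i\le d$,
\[
\lim_{t\to\infty}\E_x\Big[\frac1t\log\delta_i(\mathrm D\varphi_t)
\,\Big|\,\tau>t\Big]=\Lambda_i .
\]
The assumptions hold under Hypothesis $(\mathrm H_{\mathrm{SDE}})$ of \cite{CCC},
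which requires the following:
\begin{itemize}
\item $M$ is bounded and connected, with $\mathcal C^2$ boundary;
\item $V_0$ has a $\mathcal C^1$ extension, and $V_1,\dots,V_m$ have smooth
extensions, to $\R^d$;
\item at each boundary point some $V_i$, $i\ge1$, is transverse to the boundary;
\item $V_1,\dots,V_m$ and their iterated brackets span $\R^d$ at each point of $M$.
\end{itemize}
\end{corollary}

\section{The \texorpdfstring{$Q$}{Q}-process and the conditioned measures}
\label{sec:Q}

\subsection{Proof of Proposition~\ref{prop:Q}}

The proof has three steps.

\step{1}{The eigenvalue equations.}

For bounded $f$, apply (A1) to $\cR^t(\cR^sf)=\cR^{t+s}f$. This gives
$\mu(\cR^sf)=\mu(f)$. Since $\cR^t1\to\eta$ pointwise, Fatou's lemma gives
$\cR^s\eta\le\eta$ and $\mu(\eta)\le1$. Now take $f=\min\{\eta,1\}$. Then
$\cR^tf\le\eta$ and $\cR^tf\to\mu(f)\eta$, with $\mu(f)>0$. Dominated convergence
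in the identities $\cR^s(\cR^tf)=\cR^{s+t}f$ and $\mu(\cR^tf)=\mu(f)$ yields
$\cR^s\eta=\eta$ and $\mu(\eta)=1$.

\step{2}{The $Q$-process.}

By Step 1, $e^{\beta t}\eta(\varphi_t)/\eta(x)$ is a $\Pb_x$-martingale of mean
one. Kolmogorov's extension theorem on the canonical noise space and the
memoryless property give \eqref{eq:Qdef}. This is the construction of
\cite[Section~3.1]{CCC}, which needs no other property of $\eta$. Step 1 also gives
$\nu\cQ^t=\nu$, so $\Qb_\nu$ is invariant.

For $0\le f\le1$ and $b>0$, the function $f\eta\one_{\{\eta\le b\}}$ is bounded by
$b$. Hence $\cQ^tf(x)\ge\nu(f)-\nu(\eta>b)-b\,r_t(x)/\eta(x)$. Both
$\cQ^t(x,\cdot)$ and $\nu$ are probability measures, so
\begin{equation}\label{eq:rbar}
\bar r_t(x)\le2\nu(\eta>b)+2b\,r_t(x)/\eta(x).
\end{equation}
Thus $\bar r_t(x)\to0$. For $A\in\cG_s$, $A'\in\cG$ and $t\ge s$, the Markov
property gives
\begin{equation}\label{eq:mix}
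|\Qb_\nu(A\cap\Theta_t^{-1}A')-\Qb_\nu(A)\Qb_\nu(A')|\le\nu(\bar r_{t-s}).
\end{equation}
The right side tends to zero. Since $\bigcup_s\cG_s$ generates $\cG$, mixing
follows.

\step{3}{Comparison with \emph{(H)}.}

The second condition in \eqref{eq:H} and the boundedness of $\eta$ give
\eqref{eq:K}, and $\eta\le K$. Moreover,
\[
r_t(x)\le KC(x)e^{-\alpha t}+|\cR^t1(x)-\eta(x)| .
\]
So (A1) holds and Step 1 applies. Testing the first condition in \eqref{eq:H}
against $\eta$ gives $|\eta(x)/\cR^t1(x)-1|\le KC(x)e^{-\alpha t}$. Therefore
$|\cR^t1(x)-\eta(x)|\le K^2C(x)e^{-\alpha t}$, which proves (A2). \qed

\subsection{Comparison of measures}

Assume (A1), and put
\[
h_s:=\cR^s1/\eta,\qquad \zeta_s:=\nu\big((1-h_s)^+\big).
\]
Since $h_s\to1$ pointwise, $\zeta_s\to0$.

\begin{lemma}\label{lem:compare}
For $u\le t$, the measure $\Pb^t_\rho$ is absolutely continuous with respect to
$\Qb_{\hat\rho}$ on $\cG_u$, and
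\[
\sup_{A\in\cG_u}|\Pb^t_\rho(A)-\Qb_{\hat\rho}(A)|
\le\zeta_{t-u}+\bar r_u(\rho)+r_t(\rho)/\rho(\eta).
\]
\end{lemma}

\begin{proof}
By the Markov property and \eqref{eq:Qdef},
\[
\frac{e^{\beta t}\Pb_\rho(\tau>t)}{\rho(\eta)}\,\Pb^t_\rho(A)
=\EQ_{\hat\rho}[\one_Ah_{t-u}(\varphi_u)] .
\]
This proves absolute continuity. The right side is at least
$\Qb_{\hat\rho}(A)-\zeta_{t-u}-\bar r_u(\rho)$. The factor on the left differs
from $1$ by at most $r_t(\rho)/\rho(\eta)$. We obtain the required lower bound for
$\Pb^t_\rho(A)$, and the upper bound follows by taking complements.
\end{proof}

\begin{lemma}[Transfer of limit laws]\label{lem:transfer}
Let $Y_t$ be an adapted vector-valued process satisfying
$|Y_t-Y_u|\le C\ell(\Phi_{u,t})$ for $u\le t<\tau$. Let $y$ be a constant vector
and $\gamma>0$. If $t^{-\gamma}(Y_t-ty)$ converges in law under $\Qb_{\hat\rho}$,
then it converges to the same limit under $\Pb^t_\rho$.
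\end{lemma}

\begin{proof}
Fix $s$. For $A\in\cG_s$, the function $F_A(z)=e^{\beta s}\Pb_z(A\cap\{\tau>s\})$
is bounded, and
\[
\Pb^t_\rho(\Theta_{t-s}^{-1}A)=\frac{\rho(\cR^{t-s}F_A)}{\rho(\cR^t1)}
\longrightarrow\mu(F_A)=\Pb^s_\mu(A).
\]
So $\ell(\Phi_{t-s,t})$ converges in law under $\Pb^t_\rho$ to a finite random
variable. We may therefore replace $Y_t-ty$ by $Y_{t-s}-(t-s)y$, at the cost of an
error $o(t^\gamma)$ in probability. By Lemma~\ref{lem:compare}, the laws of the
latter variable under $\Pb^t_\rho$ and $\Qb_{\hat\rho}$ differ by at most
$\zeta_s+o(1)$ on any set. Test against a bounded Lipschitz function, let
$t\to\infty$, and then let $s\to\infty$.
\end{proof}

\subsection{Exponential estimates}

We use the following facts about an irreducible aperiodic Markov chain with kernel
$Q$ and invariant probability $\nu$.
\begin{itemize}
\item Every set of positive $\nu$-measure contains a small set of positive
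$\nu$-measure \cite[Theorem~5.2.2]{MT}.
\item If $D'$ is such a small set and $\sup_{y\in D'}|Q^n(y,D')-\nu(D')|$ decays
exponentially, then the chain is geometrically ergodic \cite[Theorem~15.0.1]{MT}.
\item If the chain $(Z_n)$ is geometrically ergodic and stationary, there is $c>0$
with the following property \cite{DG}. If changing the $i$th argument of $F$
changes its value by at most $l_i$, then $F(Z_0,\dots,Z_n)$ deviates from its mean
by more than $s$ with probability at most $2\exp(-cs^2/\sum_il_i^2)$.
\end{itemize}

\begin{lemma}\label{lem:exp}
Assume \emph{(A2)}. There are $c,C>0$ such that:
\begin{enumerate}
\item for measurable $f:M\to[0,1]$, integers $N,n\ge1$ and $\gamma>0$,
\[
\Qb_\nu\Big(\Big|\sum_{i<n}f(\varphi_{iN})-n\nu(f)\Big|>\gamma n\Big)
\le2e^{-c\gamma^2n};
\]
\item $\nu(\eta>b)\le Cb^{-c}$ for $b\ge1$;
\item $\bar r_t(\rho)\le C_\rho e^{-ct}$, $\ \nu(\bar r_n)\le Ce^{-cn}$ for
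$n\in\N$, and $\zeta_t\le Ce^{-ct}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r_t\le e^\beta r_{\lfloor t\rfloor}$, the function $C(\cdot)$ in (A2) can be
chosen measurable. Fix $b_0$ so large that
\[
D:=\{y:\eta(y)\le b_0,\ C(y)\le b_0\eta(y)\}
\]
has positive $\nu$-measure. For $y\in D$ and measurable $D'\subset D$, we have
$|\cQ^n(y,D')-\nu(D')|\le b_0^2e^{-\alpha n}$. The chain with kernel $\cQ^1$ is
irreducible and aperiodic, because $\bar r_n\to0$ everywhere. The three quoted
facts now give (1).

Let $T=\min\{i\in\N_0:\varphi_i\in D\}$. Taking $f=\one_D$ in (1) gives
\begin{equation}\label{eq:T}
\Qb_\nu(T>n)\le Ce^{-cn}.
\end{equation}
Since $\cQ^i(y,D)\le e^{\beta i}b_0/\eta(y)$, we have
\[
\nu(\eta>b)\le\Qb_\nu(T>n)+(n+1)e^{\beta n}b_0/b .
\]
The choice $n=\lfloor(\log b)/(2\beta+2)\rfloor$ proves (2).

Insert $b=e^{\alpha t/2}$ in \eqref{eq:rbar}. This gives
$\bar r_t(x)\le C_xe^{-ct}$, with $C_x$ bounded on $D$. Decomposing according to
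$T$, we get
\[
\bar r_n(y)\le2\Qb_y(T>n/2)+\sup_{z\in D,\,m\ge n/2}\bar r_m(z),
\]
and \eqref{eq:T} gives the bound for $\nu(\bar r_n)$.

Finally, $h_t=\cQ^ih_{t-i}$ for $i\le t$, and $h_s\ge1-b_0e^{-\alpha s}$ on $D$.
Hence
\[
h_t(y)\ge\sum_{i\le t/2}\EQ_y[\one_{\{T=i\}}h_{t-i}(\varphi_i)]
\ge1-\Qb_y(T>t/2)-b_0e^{-\alpha t/2}.
\]
Integrating $(1-h_t)^+$ and using \eqref{eq:T} completes the proof.
\end{proof}

By (2), there is $q_0>1$ with $\mu(\eta^{q_0})=\nu(\eta^{q_0-1})<\infty$. Put
$\vartheta=1-1/q_0$. Under $\Pb^n_\mu$ the variable $\varphi_n$ has law $\mu$. So
\eqref{eq:Qdef} and H\"older's inequality give, for $\cG_n$-measurable $F\ge0$,
\begin{equation}\label{eq:holder}
\EQ_\nu[F]=\E^n_\mu[F\eta(\varphi_n)]\le C\,\E^n_\mu[F^{1/\vartheta}]^\vartheta ,
\end{equation}
with $C$ independent of $n$. In particular, (A2) and \eqref{eq:mom} imply
\begin{equation}\label{eq:Qmom}
\EQ_\nu[e^{\vartheta ag}]<\infty .
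\end{equation}

\section{Convergence of finite-time Lyapunov exponents}\label{sec:A}

In this section we assume (A1) and $\EQ_\nu[g]<\infty$.

\subsection{Proof of Proposition~\ref{prop:filtration}}

We first construct the subspaces and then prove the zero--one law.

\step{1}{Construction and equivariance.}

The set $M_1=\{x:\Qb_x(\Delta)=1\}$ has full $\nu$-measure. It is absorbing for
$\cQ^1$, because $\Delta$ is forward invariant. Let $\Pi_j$ be the orthogonal
projection onto $U_j^\perp$. For $x\in M_1$ define
\[
S_j(x)=\EQ_x[\Pi_j],\qquad L_j(x)=\ker S_j(x),\qquad
\pi_j(x,v)=\Qb_x(v\in U_j).
\]
Since $\langle S_j(x)v,v\rangle=\EQ_x\|\Pi_jv\|^2$, we have
$L_j(x)=\{v:\pi_j(x,v)=1\}$. Choosing a basis shows that $L_j(x)\subset U_j$ almost
surely. In particular $L_2(x)\ne\R^d$. The equivariance of $U_j$ and the Markov
property give
\begin{equation}\label{eq:mart}
\Qb_x(v\in U_j\mid\cG_n)=\pi_j(\varphi_n,\Phi_nv).
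\end{equation}
Consequently $\Phi_nL_j(x)\subset L_j(\varphi_n)$ almost surely, and
$\dim L_j(\varphi_n)$ is non-decreasing in $n$. By stationarity and ergodicity,
$\dim L_j$ is $\nu$-almost everywhere equal to a constant. Let $M_0$ consist of the
points of $M_1$ from which, almost surely, all these dimensions take their constant
values at all integer times $n\ge0$. Then $M_0$ is absorbing, $\nu(M_0)=1$, and (1)
holds.

\step{2}{The zero--one law.}

Suppose that $L_j\neq\R^d$, and let $\kappa(y)>0$ be the smallest positive
eigenvalue of $S_j(y)$. For $y\in M_0$ and $w\notin L_j(y)$, let $w'$ be the
normalised component of $w$ orthogonal to $L_j(y)$. The events $\{w\in U_j\}$ and
$\{w'\in U_j\}$ agree $\Qb_y$-almost surely. Therefore
\[
1-\pi_j(y,w)=\Qb_y(\Pi_jw'\ne0)\ge\langle S_j(y)w',w'\rangle\ge\kappa(y).
\]
Let $x\in M_0$ and $v\notin L_j(x)$. By (1), $\Phi_nv\notin L_j(\varphi_n)$, so the
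martingale \eqref{eq:mart} is at most $1-\kappa(\varphi_n)$. It converges almost
surely to $\one_{\{v\in U_j\}}$. Thus $\kappa(\varphi_n)\to0$ almost surely on
$\{v\in U_j\}$. By Fatou's lemma, for every $\gamma>0$,
\[
\Qb_x(v\in U_j)\le\liminf_n\Qb_x(\kappa(\varphi_n)<\gamma)=\nu(\kappa<\gamma).
\]
Letting $\gamma\to0$ proves (2). \qed

\subsection{Proof of Theorem~\ref{thm:A}}

We treat parts (1) and (3) together.

\step{1}{Convergence in conditional probability.}

Let $A$ be the event that $\tau=\infty$, $g_n/n\to0$ and
$n^{-1}\log\delta_i(\Phi_n)\to\Lambda_i$ for all $i$. Then $\Qb_\nu(A)=1$. By
\eqref{eq:elem}, $\Theta_n^{-1}A\cap\{\tau=\infty\}\subset A$. Hence, for every
$x\in M$,
\[
\Qb_x(A)\ge\int\Qb_y(A)\,\cQ^n(x,\dd y)\longrightarrow1 .
\]
On $A$ we have $\cE_t\to0$ along all of $\T$, again by \eqref{eq:elem}.
Lemma~\ref{lem:transfer}, with $Y_t=(\log\delta_i(\Phi_t))_i$ and $\gamma=1$, gives
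$\cE_t\to0$ in $\Pb^t_\rho$-probability for every initial law. This proves (1).

If $x\in M_0$ and $v\in L_j(x)\setminus L_{j+1}(x)$, then
$v\in U_j\setminus U_{j+1}$ holds $\Qb_x$-almost surely, by
Proposition~\ref{prop:filtration}. The same argument with $Y_t=\log\|\Phi_tv\|$
proves (3).

\step{2}{Convergence in conditional mean.}

For $b\in\N$ put $F_b(y)=\E_y[g\one_{\{g>b\}}]$. For every integer $n<t$,
\begin{equation}\label{eq:ui}
e^{\beta t}\E_\rho[g_n\one_{\{g_n>b\}}\one_{\{\tau>t\}}]
\le Ke^\beta\rho(\cR^nF_b).
\end{equation}
Indeed, if $n+1\le t$, apply the Markov property at time $n+1$ and use
\eqref{eq:K}. If $n<t<n+1$, drop the survival indicator and use $K\ge1$. From
\eqref{eq:elem}, \eqref{eq:surv} and \eqref{eq:ui} we obtain, for $t\ge1$,
\begin{equation}\label{eq:ui2}
\E^t_\rho\Big[\Big(\frac{\ell(\Phi_t)}t-2b\Big)^+\Big]
\le\frac{C_\rho}t\sum_{n<t}\rho(\cR^nF_b).
\end{equation}
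We claim that $t^{-1}\sum_{n<t}\rho(\cR^nF_b)\to\rho(\eta)\mu(F_b)$ in each case of
the theorem.
\begin{itemize}
\item For $\rho=\mu$, this follows from $\mu\cR^n=\mu$.
\item If $\sup_y\E_y[g]<\infty$, it follows for every $x$ from (A1).
\item In general, $\cR^nF_b=\eta\,\cQ^n(F_b/\eta)$ and $F_b/\eta\in L^1(\nu)$. By
Hopf's ergodic theorem for Markov operators \cite{Kre}, the Ces\`aro averages of
$\cQ^n(F_b/\eta)$ converge $\nu$-almost everywhere. By ergodicity, the limit is
$\nu(F_b/\eta)=\mu(F_b)$. One null set serves for all $b\in\N$.
\end{itemize}
Now $\cE_t\le\ell(\Phi_t)/t+\max_i|\Lambda_i|$. Step 1 and \eqref{eq:ui2} therefore
give $\limsup_t\E^t_\rho[\cE_t]\le C_\rho\mu(F_b)$. The right side tends to zero as
$b\to\infty$, because $\E_\mu[g]<\infty$.

\step{3}{Necessity.}

Let $\T=\N_0$ and suppose that $\E^n_\mu[\cE_n]\to0$. Since
$\ell(A)=\max_i|\log\delta_i(A)|$, the expectation $\E^n_\mu[\ell(\Phi_n)]$ is
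finite for all large $n$. For such $n$,
\[
e^{-\beta n}\E_\mu[g]=\E_\mu[g_n]
\le\E_\mu\big[(\ell(\Phi_{n+1})+\ell(\Phi_n))\one_{\{\tau>n+1\}}\big]<\infty .
\]
This completes the proof. \qed

\section{Exponential concentration}\label{sec:B}

From now on we assume (A2) and \eqref{eq:mom}. By \eqref{eq:Qmom}, the results of
Section~\ref{sec:A} apply.

\subsection{Uniformity in the direction}

The growth of a vector is not uniform near a slower subspace, so we measure it in a
quotient. Fix $j$ with $L_j\ne L_{j+1}$. For $x\in M_0$ and
$v\in L_j(x)\setminus L_{j+1}(x)$, put
\[
\sigma_n(x,v):=\log\frac{\dist(\Phi_nv,\Phi_nL_{j+1}(x))}{\dist(v,L_{j+1}(x))}.
\]
Then $|\sigma_n|\le\ell(\Phi_n)$, and $\sigma_n$ depends only on the line spanned by
$v$ modulo $L_{j+1}(x)$. By Proposition~\ref{prop:filtration}, $\sigma_n$ is almost
surely an additive cocycle along $(\varphi_n,\Phi_nv)$.

\begin{lemma}\label{lem:uniform}
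For every $x\in M_0$ and $\eps>0$,
\[
\psi_n(x):=\Qb_x\big(\log\|\Phi_n|_{L_j(x)}\|>n(\lambda_j+\eps)\big)
+\sup_v\Qb_x\big(\sigma_n(x,v)<n(\lambda_j-\eps)\big)\longrightarrow0,
\]
where $v$ ranges over $L_j(x)\setminus L_{j+1}(x)$. The functions $\psi_n$ are
measurable.
\end{lemma}

\begin{proof}
The probability under the supremum is lower semicontinuous in $v$. We may thus
restrict to the projections of rational vectors onto $L_j(x)$, which gives
measurability.

On $\Delta$ we have $\|\Phi_n|_{U_i}\|\le e^{n\lambda_i+o(n)}$ for every $i$. Since
$L_j(x)\subset U_j$, the first term tends to zero.

Let $s_n$ be the smallest singular value of the induced map
$U_j/U_{j+1}\to\Phi_nU_j/\Phi_nU_{j+1}$. The number $|\det\Phi_n|$ is the product
of the absolute determinants of the maps induced on the quotients $U_i/U_{i+1}$.
Hence, on $\Delta$,
\[
\exp\Big(n\sum_id_i\lambda_i+o(n)\Big)=|\det\Phi_n|
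\le s_n\exp\Big(n\sum_id_i\lambda_i-n\lambda_j+o(n)\Big).
\]
So $\liminf n^{-1}\log s_n\ge\lambda_j$.

It suffices to consider $v$ in the compact set $S$ of unit vectors in
$L_j(x)\cap L_{j+1}(x)^\perp$. As $v\in U_j$ and $L_{j+1}(x)\subset U_{j+1}$ almost
surely, we have $e^{\sigma_n(x,v)}\ge s_n\dist(v,U_{j+1})$. Therefore
\[
\Qb_x\big(\sigma_n(x,v)<n(\lambda_j-\eps)\big)
\le\Qb_x\big(s_n<e^{n(\lambda_j-\eps/2)}\big)
+\Qb_x\big(\dist(v,U_{j+1})\le e^{-n\eps/2}\big).
\]
The first term on the right does not involve $v$ and tends to zero. The second is
upper semicontinuous in $v$, and it decreases to $\Qb_x(v\in U_{j+1})=0$. By Dini's
theorem, it converges uniformly on $S$.
\end{proof}

\subsection{The block argument}

\begin{proposition}\label{prop:blocks}
For every $\eps>0$ there is $c>0$ such that, for all $t\ge1$:
\begin{enumerate}
\item[(a)] $\Pb^t_\rho\big(|\log\|\Phi_t\|-t\lambda_1|>3\eps t\big)\le C_\rho e^{-ct}$
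for every initial law $\rho$;
\item[(b)] $\Pb^t_x\big(|\log\|\Phi_tv\|-t\lambda_j|>3\eps t\big)\le C_{x,v}e^{-ct}$
for $x\in M_0$ and $v\in L_j(x)\setminus L_{j+1}(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) take $j=1$, recalling that $L_1\ne L_2$. In case (b) take $\rho=x$. It
suffices to consider large $t$. Put $b_1=\log B+\beta+2$, and choose
$0<\gamma<1/10$ such that
\begin{equation}\label{eq:gamma}
6\gamma b_1\le a\eps/4,\qquad 6\gamma|\lambda_j|\le\eps/2 .
\end{equation}
For $N\in\N$, define $f=1$ outside $M_0$ and
\[
f(y)=\min\big\{1,\ \psi_N(y)+\one_{\{|\log\eta(y)|>N\}}
+\Qb_y(|\log\eta(\varphi_N)|>N)\big\},\qquad y\in M_0 .
\]
By Lemma~\ref{lem:uniform}, stationarity and dominated convergence, we can fix
$N\ge4/(a\eps)$ with $\nu(f)\le\gamma$. These choices do not depend on $\rho$ or
$v$.

Put $n=\lfloor t/N\rfloor$ and $n_0=\lceil\gamma n\rceil$. For $0\le i\le n$, block
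$i$ is the time interval $[iN,(i+1)N]$. Call it a \emph{middle} block if
$n_0\le i<n-n_0$.

We follow a vector through the middle blocks. In case (b), let $v_i=\Phi_{iN}v$. In
case (a), if $\varphi_{n_0N}\in M_0$, choose a unit vector
$v_{n_0}\perp L_2(\varphi_{n_0N})$ as a measurable function of $\varphi_{n_0N}$, and
let $v_i=\Phi_{n_0N,iN}v_{n_0}$. In both cases $v_i$ is $\cG_{iN}$-measurable and
belongs almost surely to $L_j(\varphi_{iN})\setminus L_{j+1}(\varphi_{iN})$.

A middle block $i$ is \emph{good} if $\varphi_{n_0N}\in M_0$ and the following
hold:
\begin{enumerate}
\item[(G1)] $\log\|\Phi_{iN,(i+1)N}|_{L_j(\varphi_{iN})}\|\le N(\lambda_j+\eps)$;
\item[(G2)] the increment of $\sigma$ along $v_i$ over the block is at least
$N(\lambda_j-\eps)$;
\item[(G3)] $|\log\eta|\le N$ at $\varphi_{iN}$ and at $\varphi_{(i+1)N}$.
\end{enumerate}
All other blocks are \emph{bad}. Let $\mathcal J\subset\{0,\dots,n\}$ be the set of
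bad indices, and put
\[
Z=\sum_{i\in\mathcal J}\ \sum_{iN\le m<(i+1)N}g_m .
\]

\step{1}{Few blocks are bad:
$\Pb^t_\rho(|\mathcal J|>6\gamma n)\le C_\rho e^{-ct}$.}

The event is determined at time $u=(n-n_0)N$. For large $t$ we have $u\ge t/2$ and
$t-u\ge\gamma t/2$. By (A2) and Lemmas~\ref{lem:compare} and \ref{lem:exp}, it
suffices to prove the estimate under $\Qb_{\hat\rho}$.

The probability that $\varphi_{n_0N}\notin M_0$ is at most $\bar r_{n_0N}(\rho)$. On
the complementary event, every middle block satisfies
\[
\Qb_{\hat\rho}(i\in\mathcal J\mid\cG_{iN})\le f(\varphi_{iN}).
\]
By the Azuma--Hoeffding inequality, outside a further event of probability at most
$e^{-\gamma^2n/2}$, the number of bad middle blocks is at most
\[
\gamma n+\sum_{i=n_0}^{n_0+n-1}f(\varphi_{iN}).
\]
By Lemma~\ref{lem:exp}(1) and the Markov property, this sum exceeds $2\gamma n$ with
probability at most $2e^{-c\gamma^2n}+\bar r_{n_0N}(\rho)$. There are $2n_0+1$
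blocks that are not middle blocks. Thus
$|\mathcal J|\le3\gamma n+2n_0+1\le6\gamma n$ for large $t$, outside an event of
probability at most $C_\rho e^{-ct}$.

\step{2}{Bad blocks contribute little:
$\Pb^t_\rho(|\mathcal J|\le6\gamma n,\ Z>\eps t)\le C_\rho e^{-a\eps t/2}$.}

Here we work with the unconditioned measure $\Pb_\rho$. Fix a possible value $J$ of
$\mathcal J$. It contains $0$ and $n$, so its complement consists of at most $|J|$
runs of consecutive indices, all ending by time $t$.

By \eqref{eq:mom} and the Markov property, from any starting point,
\[
\E_y\Big[\exp\Big(a\sum_{m<N}g_m\Big)\Big]\le B^N .
\]
On $\{\mathcal J=J,\ \tau>t\}$, condition (G3) shows that each run starts in
$\{\eta\le e^N\}$ and ends in $\{\eta\ge e^{-N}\}$. For a run of $l$ blocks and a
starting point with $\eta(y)\le e^N$, the eigenvalue equation gives
\[
\Pb_y\big(\eta(\varphi_{lN})\ge e^{-N}\big)\le e^N\cP^{lN}\eta(y)
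\le e^{2N}e^{-\beta lN}.
\]
Discard all other constraints and apply the Markov property to the bad blocks and
the runs, from last to first. Since $(n+1)N>t$, we get
\[
\E_\rho\big[e^{aZ}\one_{\{\mathcal J=J,\ \tau>t\}}\big]
\le B^{N|J|}e^{2N|J|}e^{-\beta N(n+1-|J|)}
\le e^{-\beta t}e^{b_1N|J|}.
\]
The factor $e^{-\beta t}$ compensates for the conditioning, by \eqref{eq:surv}.
There are at most $2^{n+1}$ sets $J$, and $N|J|\le6\gamma t$ for those under
consideration. Markov's inequality therefore bounds the probability in question by
\[
C_\rho\exp\Big(t\Big(\frac{\log2}N+6\gamma b_1-a\eps\Big)\Big)
\le C_\rho e^{-a\eps t/2},
\]
where we used \eqref{eq:gamma} and $N\ge4/(a\eps)$.

\step{3}{Conclusion.}

Suppose that $\tau>t$, $|\mathcal J|\le6\gamma n$ and $Z\le\eps t$. Then some block
is good, so $\varphi_{n_0N}\in M_0$. The total length $t'$ of the good blocks
satisfies $(1-6\gamma)t\le t'\le t$. The equivariance relations hold
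$\Pb^t_\rho$-almost surely up to time $nN$, by Lemma~\ref{lem:compare}.

Use (G1) on good blocks and \eqref{eq:elem} on bad ones, the last block being cut
at time $t$. This gives
\[
\log\|\Phi_t\|\le t'(\lambda_1+\eps)+Z,\qquad
\log\|\Phi_tv\|\le t'(\lambda_j+\eps)+Z+\log\|v\|
\]
in cases (a) and (b), respectively.

For the lower bound in case (b), note that
$\|\Phi_{nN}v\|\ge\dist(\Phi_{nN}v,L_{j+1}(\varphi_{nN}))$. Additivity of $\sigma$,
condition (G2) on good blocks and \eqref{eq:elem} on bad ones give
\[
\log\|\Phi_tv\|\ge t'(\lambda_j-\eps)-Z+\log\dist(v,L_{j+1}(x)).
\]
In case (a), apply the same argument to $v_{n_0}$ from time $n_0N$ onwards. The
first $n_0$ blocks are bad, so their contribution is included in $Z$, and
\[
\log\|\Phi_t\|\ge\log\|\Phi_{n_0N,t}v_{n_0}\|-\ell(\Phi_{n_0N})
\ge t'(\lambda_1-\eps)-Z .
\]
In both cases the deviation from $t\lambda_j$ is at most
$(6\gamma|\lambda_j|+2\eps)t+O(1)$. By \eqref{eq:gamma}, this is at most $3\eps t$
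for large $t$. Steps 1 and 2 complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

The cocycle $\Wk\Phi$ satisfies \eqref{eq:mom} with $a/k$ in place of $a$, because
$\ell(\Wk A)\le k\ell(A)$. Its top exponent is $\Lambda_1+\dots+\Lambda_k$, and
$\log\|\Wk\Phi_t\|=\sum_{i\le k}\log\delta_i(\Phi_t)$. Apply
Proposition~\ref{prop:blocks}(a) for each $k$ and take differences. For every
$\eps>0$ and every initial law, we obtain
\begin{equation}\label{eq:LD}
\Pb^t_\rho(\cE_t>\eps)\le C_\rho e^{-ct}.
\end{equation}
The estimate for vectors is Proposition~\ref{prop:blocks}(b).

By \eqref{eq:elem}, \eqref{eq:mom} and \eqref{eq:surv}, we have
$\E^t_x[e^{a\ell(\Phi_t)}]\le C_x(Be^\beta)^t$. Jensen's inequality for the concave
function $z\mapsto z^{1/t}$ gives
\[
\sup_{t\ge1}\E^t_x\big[e^{a\ell(\Phi_t)/t}\big]<\infty .
\]
Thus every power of $\cE_t$ is uniformly integrable under the measures $\Pb^t_x$.
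Together with \eqref{eq:LD}, this gives $\E^t_x[\cE_t^q]\to0$. \qed

\section{Gaussian fluctuations}\label{sec:C}

We use the following form of Gordin's theorem \cite{Gor}. Let $T$ be an ergodic
measure-preserving map of a probability space with $\sigma$-algebra $\cG$, and let
$f\in L^2$ satisfy
\begin{equation}\label{eq:gordin}
\sum_{n\ge1}\big\|\E[f\mid T^{-n}\cG]-\E f\big\|_2<\infty .
\end{equation}
Then $n^{-1/2}\sum_{i<n}(f\circ T^i-\E f)$ converges in law to a centred, possibly
degenerate, Gaussian. We also use Davydov's inequality \cite{Dav},
$|\mathrm{Cov}(F,F')|\le C\mathfrak a^{1/4}\|F\|_4\|F'\|_2$, where $\mathfrak a$ is
the strong mixing coefficient of $\sigma(F)$ and $\sigma(F')$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In Steps 1--3 we work under $\Qb_\nu$, with $T=\Theta_1$ and
$S_nf=\sum_{i<n}f\circ\Theta_i$. By \eqref{eq:LD} with $\rho=\mu$ and by
\eqref{eq:holder}, for every $\eps>0$,
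\begin{equation}\label{eq:LDQ}
\Qb_\nu(\cE_n>\eps)\le Ce^{-cn}.
\end{equation}
Fix $k\in\mathcal K$ with $k<d$. Put $\Psi=\Wk\Phi$ and
$\Gamma=\Lambda_k-\Lambda_{k+1}>0$. The top exponent of $\Psi$ is simple, and
\[
\frac{\delta_2(\Psi_n)}{\delta_1(\Psi_n)}
=\frac{\delta_{k+1}(\Phi_n)}{\delta_k(\Phi_n)}.
\]
Let $U$ be the slow Oseledets hyperplane of $\Psi$, and let $w$ be a measurable unit
normal to $U$. Define
\[
f:=\log\|\Psi_1^*(w\circ\Theta_1)\|,\qquad\text{so that }|f|\le kg .
\]

\step{1}{The sequence $\log\|\Psi_n\|-S_nf$ is tight.}

The equivariance of $U$ gives $\Psi_n^*(w\circ\Theta_n)=\pm e^{S_nf}w$. Pass to the
natural extension of $(\Theta_1,\Qb_\nu)$. The two-sided multiplicative ergodic
theorem \cite[Theorem~3.4.11]{Arn} provides an equivariant line complementary to
$U$, on which the top exponent is attained. Let $z$ be a measurable unit vector
spanning it. Then $\chi:=\log|\langle z,w\rangle|$ is almost surely finite.
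Computing $\langle\Psi_nz,w\circ\Theta_n\rangle$ in two ways gives
\[
\log\|\Psi_nz\|-S_nf=\chi-\chi\circ\Theta_n ,
\]
which is tight by stationarity. Moreover, $\|\Psi_n|_U\|/\|\Psi_nz\|\to0$, so
$\|\Psi_n\|/\|\Psi_nz\|$ is almost surely bounded in $n$. This proves the claim. By
Birkhoff's theorem, it follows that $\EQ_\nu[f]=\Lambda_1+\dots+\Lambda_k$.

\step{2}{There are $\cG_{n+1}$-measurable functions $f_n$ with $|f_n|\le kg$ and
$\|f-f_n\|_2\le Ce^{-cn}$.}

Let $w_n$ be a $\cG_n$-measurable unit eigenvector for the top eigenvalue of
$\Psi_n^*\Psi_n$. In the projective metric
$\mathrm d_{\mathbf P}(y,y')=\|y\wedge y'\|$ on unit vectors, $w_n\to w$ almost
surely, by the multiplicative ergodic theorem.

Put $A=\Psi_1\circ\Theta_n$. For some unit vector $y$, we have
$w_{n+1}=\Psi_n^*A^*y/\|\Psi_{n+1}\|$. The component of $\Psi_n^*A^*y$ orthogonal to
$w_n$ has norm at most $\delta_2(\Psi_n)\|A\|$, while
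$\|\Psi_{n+1}\|\ge\delta_1(\Psi_n)/\|A^{-1}\|$. Hence
\[
\mathrm d_{\mathbf P}(w_n,w_{n+1})
\le e^{2kg_n}\,\delta_2(\Psi_n)/\delta_1(\Psi_n).
\]
By \eqref{eq:LDQ} and \eqref{eq:Qmom}, outside an event of probability at most
$Ce^{-cn}$ we have
\[
\delta_2(\Psi_m)/\delta_1(\Psi_m)\le e^{-\Gamma m/2},\qquad 2kg_m\le\Gamma m/4
\qquad\text{for all }m\ge n .
\]
In that case, summation gives $\mathrm d_{\mathbf P}(w_n,w)\le Ce^{-\Gamma n/4}$.

Define $f_n=\log\|\Psi_1^*(w_n\circ\Theta_1)\|$. Then $|f_n|\le kg$ and
\[
|f-f_n|\le\sqrt2\,e^{2kg}\,\mathrm d_{\mathbf P}(w_n,w)\circ\Theta_1 .
\]
Since $\Qb_\nu(2kg>\Gamma n/8)\le Ce^{-cn}$, we get $|f-f_n|\le Ce^{-\Gamma n/8}$
outside an event of exponentially small probability. On that event, use
$|f-f_n|\le2kg$, the Cauchy--Schwarz inequality and \eqref{eq:Qmom}. This proves
the claim.

\step{3}{The central limit theorem under $\Qb_\nu$.}

Take $m=\lfloor n/2\rfloor$. By \eqref{eq:mix} and Lemma~\ref{lem:exp}(3), the
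strong mixing coefficient of $\cG_{m+1}$ and $\Theta_n^{-1}\cG$ is at most
$Ce^{-cn}$. Davydov's inequality and duality in $L^2$ give
\[
\big\|\EQ_\nu[f\mid\Theta_n^{-1}\cG]-\EQ_\nu[f]\big\|_2
\le2\|f-f_m\|_2+Ce^{-cn}\|f_m\|_4 .
\]
By Step 2, the right side decays exponentially, so $f$ satisfies
\eqref{eq:gordin}. For $k=d$ take $f=\log|\det\Phi_1|$. Then
$\log\|\Wk\Phi_n\|=S_nf$, and the same estimate holds with $f_m=f$.

Condition \eqref{eq:gordin} is preserved under linear combinations. Put
\[
Y_t=\big(\log\|\Wk\Phi_t\|\big)_{k\in\mathcal K},\qquad
y=(\Lambda_1+\dots+\Lambda_k)_{k\in\mathcal K}.
\]
Gordin's theorem, Step 1 and the Cram\'er--Wold device show that
$n^{-1/2}(Y_n-ny)$ converges in law to some $\mathcal N(0,\Sigma)$. Since
$|Y_t-Y_{\lfloor t\rfloor}|\le Cg_{\lfloor t\rfloor}$ and $(g_n)$ is stationary, the
convergence holds along all of $\T$.

\step{4}{Passage to $\Pb^t_x$.}

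Fix $x\in M$ and $m\in\N$. By \eqref{eq:elem},
$|Y_t-Y_{t-m}\circ\Theta_m|\le C\ell(\Phi_m)$, and this bound does not depend on
$t$. The law of $\Theta_m$ under $\Qb_x$ is within $\bar r_m(x)$ of $\Qb_\nu$ in
total variation. Letting $t\to\infty$ and then $m\to\infty$ shows that
$t^{-1/2}(Y_t-ty)$ converges to $\mathcal N(0,\Sigma)$ under $\Qb_x$.
Lemma~\ref{lem:transfer} with $\gamma=1/2$ finishes the proof.
\end{proof}

\section{Application to stochastic flows}\label{sec:SDE}

\begin{proof}[Proof of Corollary~\ref{cor:SDE}]
Put $A_0(s)=\mathrm D\widetilde V_0(\varphi_s)$ and
$A_i(s)=\mathrm DV_i(\varphi_s)$ for $1\le i\le m$. Before time $\tau$, the
variational equation and It\^o's formula give
\begin{align*}
\dd\Phi_s&=A_0\Phi_s\,\dd s+\sum_{i=1}^mA_i\Phi_s\,\dd W^i_s,\\
\dd\Phi_s^{-1}&=\Phi_s^{-1}\Big(-A_0+\sum_{i=1}^mA_i^2\Big)\dd s
-\sum_{i=1}^m\Phi_s^{-1}A_i\,\dd W^i_s .
\end{align*}
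Set the coefficients to zero from time $\tau$ onwards. Both equations are then
linear, with adapted coefficients bounded independently of $x$. The
Burkholder--Davis--Gundy inequality and Gronwall's lemma, applied after
localisation, give
\[
\sup_{x\in M}\E_x\Big[\sup_{s\le1,\ s<\tau}
\big(\|\Phi_s\|^2+\|\Phi_s^{-1}\|^2\big)\Big]<\infty .
\]
Thus \eqref{eq:mom} holds with $a=2$, and Theorems~\ref{thm:B} and \ref{thm:C}
apply. The case $q=1$ of Theorem~\ref{thm:B} gives the convergence of the
conditional means.

Under $(\mathrm H_{\mathrm{SDE}})$, the derivatives are bounded because
$\overline M$ is compact. The theorem in \cite[Section~2.5]{CCC}, which rests on
\cite{BCOV}, states that $(\mathrm H_{\mathrm{SDE}})$ implies (H). By
Proposition~\ref{prop:Q}, (H) implies (A2).
\end{proof}

\end{document}
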